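\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cont}{{\rm cont}}
\newcommand{\ax}{{\rm ax}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Continuous closure of monomial ideals by averaging]
{Continuous and axes closure of monomial ideals by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brenner's theorem that the continuous closure
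and the axes closure of a primary monomial ideal coincide, and arise
by adding the monomials in the interior of the Newton polyhedron. All
other monomials are excluded from both closures by a single average
over roots of unity.
\end{abstract}

\maketitle

\section*{Introduction}

Let $I=(f_1,\ldots,f_n)$ be an ideal in $\CC[z_1,\ldots,z_m]$. The
polynomials of the form $q_1f_1+\ldots+q_nf_n$ with continuous
functions $q_i:\CC^m\to\CC$ make up the \emph{continuous closure}
$I^\cont$. Brenner introduced it in \cite{brenner}, along with an
algebraic counterpart, the \emph{axes closure} $I^\ax$, which makes
sense over any field (Section \ref{closuresection}). His main theorem
\cite[Theorems 5.1 and 6.1]{brenner} says that for a primary monomial
ideal both closures are spanned by the monomials of $I$ and the
monomials whose exponents are interior to the Newton polyhedron. Thus
$z_1^2z_2^2$ lies in both closures of $(z_1^3,z_2^3)$, and $z_1z_2^2$
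lies in neither.

The difficult half is to exclude the monomials on the boundary.
Brenner enlarges the ideal and passes to generators of one degree by a
finite substitution. He descends along this substitution by means of
seminormalization and a purity criterion quoted from another paper,
and concludes by interpolation. The continuous case then rests on the
inclusion $I^\cont\subseteq I^\ax$, which he derives from a normal form
for ideals in rings of axes. Epstein and Hochster
\cite[Section 7]{epsteinhochster} proved the more general fact that,
for ideals primary to a maximal ideal in an affine $\CC$-algebra, both
closures equal the \emph{natural closure}. Their proof goes through a
theory of one-dimensional seminormal rings and of $I$-relevant ideals.
They also computed $I^\cont$ for every monomial ideal by a fiber
criterion \cite[Sections 9 and 10]{epsteinhochster}. Koll\'ar
\cite{kollar} gave an algebraic construction of $I^\cont$ in general.

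In this paper the difficult half is one computation (Proposition
\ref{exclusion}). We restrict an equation $f=\sum q_iz^{\gamma_i}$ to
the curves $t\mapsto(\xi_1t^{w_1},\ldots,\xi_mt^{w_m})$, where $w$ is
normal to a facet of the polyhedron and the $\xi_j$ are roots of unity.
Averaging over $\xi$ expresses a given coefficient of $f$ through the
$q_i$, and at $t=0$ this expression is visibly zero. The only property
of the $q_i$ which enters is that they have the same value on curves
which start at the same point. This holds for continuous functions and
for functions on a scheme of axes alike, so we never have to compare
the two closures. No reduction to a special ideal, no descent and no
seminormality is needed. Together with a short inclusion lemma (Lemma
\ref{inclusion}) this gives the theorem (Theorem \ref{main}), for the
axes closure over every field, and whether or not the radical of $I$ is
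maximal.

The inclusion lemma is not new. It is a case of \cite[Theorem 2.3 and
Corollary 4.4]{brenner}, and we reprove it with the coefficient
functions of \cite[Remark 1.4]{brenner} (see also
\cite[Lemma 2]{feffermankollar}) and the argument of
\cite[Lemma 1]{brennersteinbuch}. Our curves are weighted versions of
the lines in \cite[Proposition 5.2]{brenner}, and the average is the
classical finite form of Cauchy's coefficient formula. Roots of unity
occur in a trace map in \cite[Lemma 6.2]{brenner}, and the torus action
is used in \cite[Section 2]{epsteinhochster} to show that $I^\cont$ is
homogeneous. Our contribution is to apply the average directly to the
unknown coefficients $q_i$. None of the results of these papers is used
in the proofs below.

\section{The two closures}
\label{closuresection}

Throughout, $K$ is a field, $R=K[z_1,\ldots,z_m]$ and
$I=(f_1,\ldots,f_n)\subseteq R$. The following definitions are those of
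\cite{brenner}.

\begin{definition}
Let $K=\CC$. Then $I^\cont$ is the set of $f\in R$ which can be written
as $f=\sum_i q_if_i$ with continuous functions $q_i:\CC^m\to\CC$.
\end{definition}

\begin{definition}
A \emph{ring of axes} over $K$ is a reduced one-dimensional $K$-algebra
$T$ of finite type whose irreducible components are normal and meet
only in one closed point, where the completion has the form
\begin{equation}
\label{completion}
\kappa[[x_1,\ldots,x_s]]/(x_ax_b,\ a\neq b)
\end{equation}
for a field $\kappa$. The set $I^\ax$ consists of the $f\in R$ such
that $\varphi(f)\in\varphi(I)T$ for all homomorphisms $\varphi:R\to T$
to rings of axes over $K$.
\end{definition}

Both closures are ideals containing $I$, and both preserve inclusions.
It will not matter whether $\varphi$ is required to be $K$-linear.

\begin{remark}
\label{tuples}
An element of \eqref{completion} is a tuple of power series, one in
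each $\kappa[[x_a]]$, with a common constant term. The remaining closed
points of $T$ are regular, so by Cohen's structure theorem their
completions have the form \eqref{completion} with $s=1$. In the same
way, for a finite field extension $L$ of $K$, the $s$-tuples of
polynomials in $L[t]$ with a common constant term form the ring
$L[x_1,\ldots,x_s]/(x_ax_b,\ a\neq b)$. This is a ring of axes over
$K$.
\end{remark}

\section{Roots of products}

\begin{lemma}
\label{inclusion}
Let $g\in R$ and $g_1,\ldots,g_d\in I$ satisfy $g^k=g_1\cdots g_d$ with
$1\leq k<d$. Then $g\in I^\ax$, and $g\in I^\cont$ if $K=\CC$.
\end{lemma}

\begin{proof}
Let $K=\CC$ and $\rho=(\sum_l|g_l|^2)^{1/2}$, so that
$|g|\leq\rho^{d/k}$. Put $q_l=g\overline{g_l}/\rho^2$ where
$\rho\neq0$, and $q_l=0$ elsewhere. Then $g=\sum_lq_lg_l$, and the
$q_l$ are continuous because $|q_l|\leq\rho^{d/k-1}$.

Ideal membership in a noetherian ring can be checked in the completions
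at the maximal ideals. For the axes closure we may therefore suppose
that $g$ and the $g_l$ lie in the ring \eqref{completion}, and we must
show that $g\in(g_1,\ldots,g_d)$. We may assume that no $g_l$ is a
unit. Let $g_{l(a)}$ have the least order among the $g_l$ on the $a$th
axis. This order is positive, and
$\ord_a g\geq\frac dk\ord_a g_{l(a)}$. So on this axis
$g=h_ag_{l(a)}$ with $h_a\in x_a\kappa[[x_a]]$ (take $h_a=0$ if $g$
vanishes there). As $h_a$ is zero on the other axes, we get
$g=\sum_ah_ag_{l(a)}$.
\end{proof}

\section{Averaging over monomial curves}

\begin{proposition}
\label{exclusion}
Let $I=(z^{\gamma_1},\ldots,z^{\gamma_n})$ and $\tau,w\in\NN^m$.
Suppose that for every $i$
\begin{enumerate}
\item[(a)] $w\cdot\tau\leq w\cdot\gamma_i$, and
\item[(b)] there is an index $j$ with $w_j>0$ and
$\gamma_{ij}\neq\tau_j$.
\end{enumerate}
Let $f\in I^\ax$, or let $K=\CC$ and $f\in I^\cont$. Then the
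coefficient $\alpha$ of $z^\tau$ in $f$ is zero.
\end{proposition}

\begin{proof}
Choose an integer $N$, invertible in $K$, which exceeds all entries of
$\tau$, of the $\gamma_i$ and of the exponents of $f$. Let $\mu$ be the
group of $N$th roots of unity and $L=K(\mu)$. Recall that
\begin{equation}
\label{orthogonal}
\sum_{\zeta\in\mu}\zeta^r=0\qquad\text{for }0<|r|<N.
\end{equation}
For $\xi\in\mu^m$ set $c_\xi(t)=(\xi_1t^{w_1},\ldots,\xi_mt^{w_m})$.
Then we can write
\begin{equation}
\label{oncurves}
f(c_\xi(t))=\sum_iq_{i,\xi}(t)\,\xi^{\gamma_i}\,t^{w\cdot\gamma_i},
\end{equation}
where the $q_{i,\xi}$ are continuous functions or polynomials over $L$,
and where \emph{$q_{i,\xi}(0)$ depends only on $i$ and on the point
$c_\xi(0)$}. Indeed, if $f=\sum_iq_iz^{\gamma_i}$ with continuous
$q_i$, take $q_{i,\xi}=q_i\circ c_\xi$. If $f\in I^\ax$, partition
$\mu^m$ according to the point $c_\xi(0)$. For each class $B$ the
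homomorphism $g\mapsto(g\circ c_\xi)_{\xi\in B}$ takes values in the
tuples of polynomials with a common constant term. These form a ring of
axes (Remark \ref{tuples}), and the definition of $I^\ax$ supplies the
tuples $(q_{i,\xi})_{\xi\in B}$.

Multiply \eqref{oncurves} by $\xi^{-\tau}$ and sum over $\xi$. By
\eqref{orthogonal} the left side becomes $N^m\alpha\,t^{w\cdot\tau}$.
Cancelling $t^{w\cdot\tau}$ gives
\[
N^m\alpha=\sum_it^{w\cdot\gamma_i-w\cdot\tau}
\sum_{\xi\in\mu^m}\xi^{\gamma_i-\tau}q_{i,\xi}(t).
\]
By (a) no power of $t$ is negative. So this holds also at $t=0$, by
continuity or as an identity of polynomials. But at $t=0$ every inner
sum vanishes: for $j$ as in (b) the point $c_\xi(0)$, and hence
$q_{i,\xi}(0)$, does not depend on $\xi_j$, so summing over $\xi_j$
first gives zero by \eqref{orthogonal}. Thus $\alpha=0$.
\end{proof}

\section{The closures of a primary monomial ideal}

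For a monomial ideal $I=(z^{\gamma_1},\ldots,z^{\gamma_n})$ let
$\Gamma=\{\gamma\in\NN^m:z^\gamma\in I\}$. Its convex hull
$P=\operatorname{conv}(\gamma_1,\ldots,\gamma_n)+\RR_+^m$ is the Newton
polyhedron. We write $P^\circ$ for the interior of $P$ in the
topological space $\RR_+^m=[0,\infty)^m$. We use two textbook facts
from convexity (see \cite{schrijver}). A rational point of $P$ is a
convex combination of points of $\Gamma$ with rational coefficients
(Carath\'eodory), and $P$ is defined by finitely many linear
inequalities with integer coefficients (Minkowski--Weyl).

\begin{theorem}[Brenner]
\label{main}
Let $K$ be a field and let $I\subset K[z_1,\ldots,z_m]$ be a primary
monomial ideal. Then $I^\ax$ is spanned by the monomials $z^\tau$ with
$\tau\in\Gamma\cup P^\circ$. If $K=\CC$, the same holds for $I^\cont$,
and so $I^\cont=I^\ax$.
\end{theorem}

\begin{proof}
Let $\tau\in\NN^m\cap P^\circ$. Then $\theta\tau\in P$ for some
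rational $\theta$ with $0<\theta<1$. Writing $\theta\tau$ as a rational
convex combination and clearing denominators, we get
$k\tau=\sigma_1+\ldots+\sigma_d$ with $\sigma_l\in\Gamma$ and
$k=\theta d<d$. By Lemma \ref{inclusion}, $z^\tau$ lies in both
closures.

Now let $\tau\in\NN^m$ lie outside $\Gamma\cup P^\circ$. We have to
show that $z^\tau$ occurs in no element of either closure, so we check
the conditions of Proposition \ref{exclusion} for the minimal monomial
generators $z^{\gamma_i}$ of $I$. They are empty for $I=0$, so let
$I\neq0$. Describe $P$ by finitely many integral inequalities
$w\cdot x\geq e$. Each $w$ lies in $\NN^m$, since $P+\RR_+^m=P$. The
inequalities with $e\leq0$ hold on all of $\RR_+^m$. As
$\tau\notin P^\circ$, one of the others is not strict at $\tau$, that
is,
\[
e>0\qquad\text{and}\qquad
w\cdot\tau\leq e\leq w\cdot\gamma\quad\text{for all }\gamma\in\Gamma.
\]
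This gives (a). Since $\tau\notin\Gamma$, for each $i$ there is a $j$
with $\gamma_{ij}>\tau_j$. By minimality $z^{\gamma_i}/z_j\notin I$,
and as $I$ is primary, $z_j^r\in I$ for some $r$. Hence
$rw_j\geq e>0$, which gives (b).
\end{proof}

\begin{example}
Let $I=(z_1^3,z_2^3,z_3^3)$. The identity
$(z_1^2z_2^2)^3=z_1^3\cdot z_1^3\cdot z_2^3\cdot z_2^3$ puts
$z_1^2z_2^2$ into both closures. Its exponent lies on a coordinate
plane, which shows why the interior is taken in $\RR_+^m$ and not in
$\RR^m$. The weight $w=(1,1,1)$ excludes every monomial of degree at
most $3$ other than the generators. Both closures equal
$I+(z_1,z_2,z_3)^4$.
\end{example}

\begin{remark}
We used that $I$ is primary only to obtain condition (b). The
hypothesis cannot be dropped, since for $I=(z_1^2,z_2^2,z_1z_2z_3^2)$
the monomial $z_1z_2z_3$ lies in $I^\ax$ but not in $I^\cont$
\cite[Section 9]{epsteinhochster}.
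\end{remark}

\end{document}
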